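\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ks}{\mathcal{K}^\infty_+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HR}{\mathrm{HR}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title[Hodge--Riemann relations for polynomial valuations]{Hodge--Riemann relations for polynomial valuations on convex bodies}
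\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Integrating a homogeneous polynomial $w$ over Minkowski combinations of convex bodies gives a weighted version of mixed volumes. We show that these satisfy the Alexandrov--Fenchel inequality for all bodies in a cone exactly when $w$ is Lorentzian on that cone. More generally, the algebra of smooth polynomial valuations generated by $w$ satisfies the mixed Hodge--Riemann relations up to a given degree if and only if the finite dimensional algebra of derivatives of $w$ does, and the mixed hard Lefschetz theorem then holds in the same degrees. The case $w=1$ is the theorem of Bernig, Kotrbat\'y, and Wannerer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, let $w\neq0$ be a real homogeneous polynomial of degree $d$ on $\R^n$, and put $N=n+d$. For a convex body $K$, that is, a non-empty compact convex subset of $\R^n$, set
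\[
\mu_w(K)=\int_K w(x)\,dx .
\]
This is the basic example of a \emph{polynomial valuation}. By a theorem of Pukhlikov and Khovanskii \cite{PK}, there is a unique symmetric and Minkowski multilinear functional $V_w(K_1,\dots,K_N)$, the \emph{mixed integral} of $w$, with $V_w(K,\dots,K)=\mu_w(K)$. For $w=1$ it is the mixed volume, which is non-negative and satisfies the Alexandrov--Fenchel inequality
\begin{equation}\label{eq:AF}
V_w(K_1,K_2,K_3,\dots,K_N)^2\ge V_w(K_1,K_1,K_3,\dots,K_N)\,V_w(K_2,K_2,K_3,\dots,K_N).
\end{equation}

For mixed volumes, \eqref{eq:AF} is the first of a sequence of quadratic inequalities, which can be formulated for any $w$. Let $\Ks$ be the class of convex bodies with smooth boundary and positive Gauss curvature. The operators $(\partial_L\varphi)(K)=\frac{d}{ds}\big|_{0^+}\varphi(K+sL)$ on continuous polynomial valuations commute. Let $\cA^k(w)$ be the span of the valuations
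\[
\partial_{L_1}\cdots\partial_{L_k}\mu_w,\qquad L_1,\dots,L_k\in\Ks .
\]
Composition of operators makes $\cA(w)=\bigoplus_{k=0}^N\cA^k(w)$ an infinite dimensional graded algebra with unit $\mu_w$. Its top component consists of constants, which gives an isomorphism $\deg:\cA^N(w)\to\R$. In the same way, the directional derivatives $\partial_{x_1}\cdots\partial_{x_k}w$ span a finite dimensional graded algebra $\cB(w)$ with top degree $d$.

Let $A$ be an algebra of this kind with top degree $N$, and let $\cC\subset A^1$ be a cone. We say that $(A,\cC)$ satisfies the (mixed) \emph{Hodge--Riemann relations in degree} $k\le N/2$ if for all $\ell_0,\dots,\ell_{N-2k}\in\cC$ and all $\eta\in A^k\setminus\{0\}$,
\begin{equation}\label{eq:HR}
\eta\,\ell_0\ell_1\cdots\ell_{N-2k}=0\quad\Longrightarrow\quad(-1)^k\deg(\eta^2\ell_1\cdots\ell_{N-2k})>0 .
\end{equation}
Elements satisfying the equation on the left are called \emph{primitive}. We write $\HR_r$ if the relations hold for all $k\le\min(r,N/2)$. For $\cA(w)$, degree $0$ is the positivity of $V_w$, and degree $1$ implies \eqref{eq:AF}.

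By a result of Knoerr \cite{Kn25}, $\cA(1)$ is the space of all smooth translation invariant valuations, and its product is the convolution of Bernig and Fu \cite{BF}. The following theorem was conjectured by Kotrbat\'y \cite{Ko}.

\begin{theorem}[Bernig--Kotrbat\'y--Wannerer \cite{BKW}]\label{thm:BKW}
The algebra $\cA(1)$ satisfies the Hodge--Riemann relations in all degrees with respect to the classes $\partial_L\mu_1$, $L\in\Ks$. For $k\le n/2$ and $L_i\in\Ks$, the map $\partial_{L_1}\cdots\partial_{L_{n-2k}}:\cA^k(1)\to\cA^{n-k}(1)$ is bijective.
\end{theorem}

Much less is known without translation invariance. Alesker \cite{Al99} proved the positivity of certain mixed integrals of $|x|^{2q}$. If $w^{1/d}$ is positive and concave on a cone, then $\mu_w$ satisfies a Brunn--Minkowski inequality there by Borell's theorem \cite{Bo}. This gives \eqref{eq:AF} for $K_2=\dots=K_N$; see \cite{FLMZ} for inequalities of this type for general measures. The full inequality is known if $w(x)$ is the volume of a body $\Delta(x)\subset\R^d$ that depends Minkowski linearly on $x$, since $V_w$ is then the mixed volume of the bodies $\{(x,y):x\in K_i,\ y\in\Delta(x)\}$. This covers products of positive linear forms, and in particular the weights that occur for reductive groups, compare \cite{KK}. Finally, for rational polytopes and weights that are intersection polynomials of a projective manifold, mixed integrals are intersection numbers on a toric bundle \cite{HKM}, so classical Hodge theory applies.

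To our knowledge, it has remained open for which weights \eqref{eq:AF} holds, and whether Theorem~\ref{thm:BKW} extends to non-constant weights. We answer both questions.

Let $C\subset\R^n$ be a non-empty open convex cone. Following Br\"and\'en and Huh \cite{BH} and Br\"and\'en and Leake \cite{BL}, we call $w$ \emph{Lorentzian on $C$} if $\partial_{x_1}\cdots\partial_{x_d}w>0$ for all $x_1,\dots,x_d\in C$ and, in case $d\ge2$,
\begin{equation}\label{eq:Lor}
(\partial_{x_1}\partial_{x_2}q)^2\ge\partial_{x_1}^2q\cdot\partial_{x_2}^2q,\qquad\text{where } q=\partial_{x_3}\cdots\partial_{x_d}w .
\end{equation}

\begin{maintheorem}\label{main:AF}
The following are equivalent.
\begin{enumerate}
\item $w$ is Lorentzian on $C$.
\item $V_w$ is non-negative and satisfies \eqref{eq:AF} on all convex bodies contained in $C$.
\end{enumerate}
In this case, for $K_1,\dots,K_N\in\Ks$ contained in $C$, equality holds in \eqref{eq:AF} if and only if $K_1=\lambda K_2+x$ with $\lambda>0$ and $\partial_xw=0$.
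\end{maintheorem}

Theorem~\ref{main:AF} applies to hyperbolic polynomials that are positive on their hyperbolicity cone and to the basis generating polynomial of every matroid. Lorentzian polynomials need not be volume polynomials of convex bodies \cite[Section~4]{BH}, so the lifting described above is not available in general. We deduce Theorem~\ref{main:AF} from the case $r=1$ of our main result.

\begin{maintheorem}\label{main:HR}
For every $r\ge0$ the following are equivalent.
\begin{enumerate}
\item $\cB(w)$ satisfies $\HR_r$ with respect to the classes $\partial_xw$, $x\in C$.
\item $\cA(w)$ satisfies $\HR_r$ with respect to the classes $\partial_L\mu_w$, where $L\in\Ks$ and $L\subset C$.
\end{enumerate}
In this case, for $k\le\min(r,N/2)$ and all $L_i\in\Ks$ contained in $C$, the map
\[
\partial_{L_1}\cdots\partial_{L_{N-2k}}:\cA^k(w)\to\cA^{N-k}(w)
\]
is bijective.
\end{maintheorem}

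Condition (1) holds for all $r$ if $w$ is the determinant on the cone of positive definite matrices \cite{Ti}, the volume polynomial of a simple polytope \cite{McM}, or the volume polynomial of the Chow ring of a matroid \cite{AHK}. For the passage to the mixed relations in these examples, see \cite{Ca}.

We also obtain weighted forms of the general Brunn--Minkowski theorem and of the Alexandrov--Fenchel--Jessen theorem. As usual, $K[m]$ stands for $m$ copies of $K$.

\begin{maincorollary}\label{main:BM}
Let $w$ be Lorentzian on $C$, let $2\le m\le N$, and let $\mathbf L$ be a list of $N-m$ convex bodies in $C$.
\begin{enumerate}
\item The map $K\mapsto V_w(K[m],\mathbf L)^{1/m}$ is concave on convex bodies in $C$.
\item Suppose that $K,K'\subset C$ and all members of $\mathbf L$ belong to $\Ks$. If $V_w(\,\cdot\,,K[m-1],\mathbf L)=V_w(\,\cdot\,,K'[m-1],\mathbf L)$, then $K'=K+x$ with $\partial_xw=0$.
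\end{enumerate}
\end{maincorollary}

\subsection{Plan of the article}
We regard $\cA(w)$ as a twisted tensor product of $\cB(w)$ and $\cA(1)$, as in the description of toric bundles in \cite{HKM}, and deform the twist to zero. Proving non-degeneracy in a lower dimension and transporting the signature along a deformation is the method of Hilbert and Alexandrov, extended to higher degrees by McMullen \cite{McM}. For valuations, it was combined with elliptic theory in \cite{BKW}. The main point here is to find Hilbert space completions on which the relevant forms stay invertible along the whole deformation, including its untwisted end. These come from a presentation of $\cA^k(w)$ by finitely many generators with coefficients satisfying sharp Sobolev estimates. From Theorem~\ref{thm:BKW} we use only the case where all reference bodies are balls.

Section~\ref{sec:prelim} contains the linear algebra and the required facts about valuations. The finite presentation is established in Section~\ref{sec:algebra}. We prove Theorem~\ref{main:HR} in Section~\ref{sec:HR}, and Theorem~\ref{main:AF} and Corollary~\ref{main:BM} in Section~\ref{sec:ineq}.

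\section{Preliminaries}\label{sec:prelim}

All algebras are real and commutative. We use the standard theory of pseudodifferential operators and Sobolev spaces $H^s$ on closed manifolds \cite{Sh}.

\subsection{Poincar\'e algebras}
A \emph{Poincar\'e algebra of top degree $N$} is a graded algebra $A=\bigoplus_{k=0}^NA^k$, generated by $A^1$ over $A^0=\R$, with a linear map $\deg:A^N\to\R$ for which the pairing $\deg(\eta\zeta)$ is non-degenerate. Here $\deg$ is extended by zero to the other degrees, and the spaces $A^k$ may have infinite dimension. A \emph{cone in $A$} is a non-empty convex cone $\cC\subset A^1$ that meets each affine line in a relatively open set.

For $0\ne g\in A^1$, the quotient $A_{(g)}=A/\{\eta:g\eta=0\}$ with the functional $\eta\mapsto\deg(g\eta)$ is a Poincar\'e algebra of top degree $N-1$. We equip it with the image of $\cC$. For $g\in\cC$, the property $\HR_r$ passes from $A$ to $A_{(g)}$, as one sees by using $g$ as one of $\ell_1,\dots,\ell_{N-2k}$ in \eqref{eq:HR}. The results of this subsection are versions of standard arguments, compare \cite{McM,AHK}.

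\begin{lemma}\label{lem:descent}
Let $2k<N$, and let $G\subset A^1\setminus\{0\}$ be a set whose non-negative linear combinations include $\cC$. Suppose that $A_{(g)}$ satisfies the Hodge--Riemann relations in degree $k$ for all $g\in G$. Then multiplication by $\ell_1\cdots\ell_{N-2k}$ is injective on $A^k$ for all $\ell_i\in\cC$.
\end{lemma}
\begin{proof}
Let $\eta$ lie in the kernel, and consider the linear functional
\[
q(a)=(-1)^k\deg(a\eta^2\ell_2\cdots\ell_{N-2k}),\qquad a\in A^1 .
\]
For $g\in G$, the image of $\eta$ in $A_{(g)}$ is primitive. Hence $q(g)\ge0$, with equality only if $g\eta=0$. In particular $q\ge0$ on $\cC$. Since $q(\ell_1)=0$ and $\cC$ is open along lines, $q=0$. The set $G$ spans $A^1$, so $A^1\eta=0$. As $k<N$, duality gives $\eta=0$.
\end{proof}

\begin{corollary}\label{cor:weak}
Let $A$ be finite dimensional and $1\le k\le N/2$. If $A$ satisfies $\HR_{k-1}$, and \eqref{eq:HR} holds in degree $k$ with $\ge$ in place of $>$, then $A$ satisfies $\HR_k$.
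\end{corollary}
\begin{proof}
We use induction on $N\ge2k$. The form $Q(\eta,\zeta)=\deg(\eta\zeta\ell_1\cdots\ell_{N-2k})$ is non-degenerate on $A^k$. This is clear for $N=2k$. For $N>2k$ the hypotheses pass to $A_{(g)}$ for $g\in\cC$, so Lemma~\ref{lem:descent} applies with $G=\cC$.

By $\HR_{k-1}$, the form $Q$ is non-degenerate on $\ell_0A^{k-1}$. It is therefore non-degenerate on the $Q$-orthogonal complement of this space, which is the space of primitive elements. A non-degenerate semidefinite form is definite.
\end{proof}

We identify bounded symmetric forms on a Hilbert space with self-adjoint operators. A form is \emph{invertible} if the operator has a bounded inverse.

\begin{lemma}\label{lem:deform}
Let $J_t:H'\to H$ be bounded operators between Hilbert spaces and $Q_t$ bounded symmetric forms on $H$, both norm continuous in a parameter $t$ from an interval. Suppose that $J_t^*Q_tJ_t$ is invertible for all $t$, and let $P_t$ be the $Q_t$-orthogonal complement of $J_tH'$.
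\begin{enumerate}
\item The projection $\Pi_t$ onto $P_t$ along $J_tH'$ exists and is norm continuous in $t$.
\item If all $Q_t$ are invertible and $Q_t\ge0$ on $P_t$ for one $t$, then $Q_t$ is positive definite on $P_t$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Pi_t=1-J_t(J_t^*Q_tJ_t)^{-1}J_t^*Q_t$, which proves (1). The set of $t$ with $Q_t\ge0$ on $P_t$ is given by $\Pi_t^*Q_t\Pi_t\ge0$, so it is closed.

Since $Q_t(\eta,\zeta)=Q_t(\eta,\Pi_t\zeta)$ for $\eta\in P_t$, the restriction of $Q_t$ to $P_t$ is invertible. If it is non-negative, then $Q_t(\eta,\eta)\ge c\|\eta\|^2$ on $P_t$ for some $c>0$. A bound of this form persists for $t'$ near $t$, because $\|\eta-\Pi_t\eta\|\le\|\Pi_{t'}-\Pi_t\|\,\|\eta\|$ for $\eta\in P_{t'}$. Thus the set is also open.
\end{proof}

We say that $\ell\in A^1$ \emph{polarizes $A$ up to degree $r$} if, for $k\le\min(r,N/2)$, the map $\ell^{N-2k}:A^k\to A^{N-k}$ is bijective and \eqref{eq:HR} holds with all $\ell_i=\ell$.

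\begin{lemma}\label{lem:tensor}
If $\ell'$ and $\ell''$ polarize $A'$ and $A''$ up to degree $r$, then \eqref{eq:HR} holds in $A'\otimes A''$ in degrees at most $r$ when all $\ell_i$ equal $\ell'+\ell''$.
\end{lemma}
\begin{proof}
Let $N'$ be the top degree of $A'$. By the Lefschetz decomposition, any finite set of elements of $A'$ of degree at most $r$ lies in a finite orthogonal sum of subspaces $\R[\ell']p$, where $p$ is primitive of some degree $i\le\min(r,N'/2)$. Such a subspace is isomorphic to the cohomology of $\mathbb{CP}^{N'-2i}$, with the grading shifted by $i$ and the pairing multiplied by a constant of sign $(-1)^i$. The same holds for $A''$. The claim thus reduces to the classical Hodge--Riemann relations on products of two projective spaces.
\end{proof}

\subsection{Mixed discriminants}
Let $U$ be a Euclidean space of dimension $m$, identified with its dual. The space $\bigoplus_k\Lambda^kU\otimes\Lambda^kU$ is a commutative algebra under the wedge product in both factors. Let $M(U)$ be the subalgebra generated by the symmetric bilinear forms on $U$. These are spanned by the elements $\xi^2:=\xi\otimes\xi$, so $M^k(U)$ is spanned by the elements $\alpha\otimes\alpha$ with $\alpha\in\Lambda^kU$ decomposable. We normalize $\deg$ by $\deg(a^m)=m!\det a$ for $a\in M^1(U)$.

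\begin{lemma}\label{lem:M}
$M(U)$ is a Poincar\'e algebra, polarized in all degrees by the scalar product. For a unit vector $\xi$ the following hold.
\begin{enumerate}
\item Restriction to $\xi^\perp$ identifies $M(U)_{(\xi^2)}$ with $M(\xi^\perp)$.
\item An element $\eta\in M^k(U)$ lies in $\xi^2M^{k-1}(U)$ if and only if $\xi\wedge\eta=0$, where the product is taken in the first factor.
\end{enumerate}
\end{lemma}
\begin{proof}
The Hodge star in both factors preserves $M(U)$, and $\deg(\eta\cdot(*\otimes*)\eta)=|\eta|^2$. Thus the pairing is non-degenerate. The assignment $e_i\otimes e_j\mapsto\sqrt{-1}\,dz_i\wedge d\bar z_j$ embeds $M(U)$ into the algebra of constant real $(k,k)$-forms on $\mathbb C^m$. The linear Hodge--Riemann relations for the standard K\"ahler form now give \eqref{eq:HR} for the scalar product. They imply that its Lefschetz maps are injective, hence bijective.

Claim (1) holds because $\xi^2\eta=0$ if and only if $\eta$ vanishes on $\xi^\perp$. In (2), suppose that $\xi\wedge\eta=0$. By symmetry the same holds in the second factor, so $\eta=\xi^2(\iota_\xi\otimes\iota_\xi)\eta$. Contraction preserves decomposability, hence $(\iota_\xi\otimes\iota_\xi)\eta\in M^{k-1}(U)$. The converse is clear.
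\end{proof}

For $B=\R$, the next statement is contained in a theorem of Timorin \cite{Ti}.

\begin{proposition}\label{prop:local}
Let $(B,\cC)$ be a finite dimensional Poincar\'e algebra satisfying $\HR_r$. Then $B\otimes M(U)$ satisfies $\HR_r$ with respect to the cone of all $x+a$ with $x\in\cC$ and $a$ positive definite.
\end{proposition}
\begin{proof}
Let $d$ be the top degree of $B$. We use induction on $d+m$, the case $m=0$ being trivial. Let $G$ consist of the elements $\xi^2$ with $|\xi|=1$ and, if $d>0$, of the elements $x\in\cC$. The corresponding quotients are $B\otimes M(\xi^\perp)$ and $B_{(x)}\otimes M(U)$, which satisfy $\HR_r$ by induction.

By Lemma~\ref{lem:descent} and duality, the forms $(-1)^k\deg(\eta\zeta\ell_1\cdots\ell_{d+m-2k})$ are non-degenerate in all degrees $k\le\min(r,(d+m)/2)$. Deform $\ell_0,\dots,\ell_{d+m-2k}$ linearly to a single class $x+a$, where $a$ is the scalar product. The claim follows from Lemma~\ref{lem:tensor} and Lemma~\ref{lem:deform}, with $J_t$ given by multiplication by the deformed class $\ell_0$.
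\end{proof}

\subsection{Translation invariant valuations}
Let $\Val$ be the Banach space of continuous translation invariant real valuations on convex bodies in $\R^n$. Its subspace of $\GL(n,\R)$-smooth vectors decomposes by degree of homogeneity as $\Val^\infty=\bigoplus_{p=0}^n\Val^\infty_p$. We need three known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{(Alesker \cite{Al04})} If a linear combination of valuations $K\mapsto\int_{K+L}q(x)\,dx$, with $q$ a polynomial and $L\in\Ks$, is translation invariant, then it belongs to $\Val^\infty$.
\item \textup{(Knoerr \cite{Kn25})} Each element of $\Val^\infty_p$ is a finite linear combination of mixed volumes $V(\,\cdot\,[p],L_1,\dots,L_{n-p})$ with $L_i\in\Ks$. Thus $\Val_p^\infty=\cA^{n-p}(1)$.
\item \textup{(Bernig--Br\"ocker \cite{BB}, Kotrbat\'y--Wannerer \cite{KW})} The class of the unit ball polarizes $\cA(1)$ in all degrees.
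\end{enumerate}
\end{theorem}

Statement (1) holds because each of these polynomial valuations is itself $\GL(n,\R)$-smooth. Indeed, $\int_{K+L}q-\int_Kq$ is the integral over the normal cycle of $K$ of a differential form that depends smoothly on $q$ and on the support function $h_L$.

\section{Algebras of polynomial valuations}\label{sec:algebra}

For the induction we need a slightly more general class of algebras. From now on, $B$ is a finite dimensional Poincar\'e algebra of top degree $d$, the map $\rho:\R^n\to B^1$ is linear, and $N=n+d$. No positivity is assumed in this section.

\subsection{Restriction to normal directions}
Let $\cS=C^\infty(S^{n-1})$. For $f\in\cS$, let $\nabla f(u)\in\R^n$ be the gradient of the $1$-homogeneous extension of $f$, and let $D^2f(u)$ be the restriction of its Hessian to $u^\perp$. Consider the graded algebra
\[
F=B\otimes\Sym(\cS),
\]
where the symmetric algebra is not completed. We write $[f]\in F^1$ for the generator given by $f$. Thus $[1]$ corresponds to the unit ball.

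Let $M$ be the bundle over $S^{n-1}$ with fibers $M(u^\perp)$, and put $E=B\otimes M$. Each fiber $E_u$ is a Poincar\'e algebra of top degree $N-1$, with functional $\deg_u=\deg_B\circ\tr$, where $\tr=\mathrm{id}_B\otimes\deg:E_u\to B$. Define a homomorphism of $B$-algebras $F\to\Gamma(E)$, $\eta\mapsto\eta|$, by
\[
[f]|_u=\rho(\nabla f(u))+D^2f(u).
\]
It is onto each fiber, since $D^2f(u)$ can be prescribed. By compactness, finitely many elements of $F^k$ suffice to span all fibers of $E^k$.

\begin{lemma}\label{lem:pi}
There is a $B$-linear map $\pi=\pi_\rho:F\to B$ of degree $-n$ such that
\begin{align}
\pi(e^{[h_K]})&=\int_Ke^{\rho(x)}\,dx &&\text{for }K\in\Ks,\label{eq:pi}\\
\pi([f]\eta)&=\int_{S^{n-1}}f(u)\tr(\eta|_u)\,du &&\text{for }f\in\cS,\ \eta\in F.\label{eq:local}
\end{align}
\end{lemma}
Only finitely many terms of the exponential series contribute here.
\begin{proof}
Let $Z(h_K)$ be the right hand side of \eqref{eq:pi}. Its derivative at $h=h_K$ in the direction $f$ is
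\[
\int_{S^{n-1}}f\,e^{\rho(\nabla h)}\det D^2h\,du=\int_{S^{n-1}}f\tr\big(e^{[h]|_u}\big)\,du .
\]
The $B^j$-component $Z_j$ of $Z$ is homogeneous of degree $n+j$. By Euler's identity and this formula, it extends to a polynomial on $\cS$. Put $\pi([h]^{n+j})=(n+j)!\,Z_j(h)$, put $\pi=0$ on $\Sym^k(\cS)$ for $k<n$, and extend $B$-linearly. Then \eqref{eq:pi} holds. Separating degrees in the derivative gives \eqref{eq:local} for $\eta=[h_K]^p$. These elements span $F$ over $B$, since the support functions of $\Ks$ form an open cone in $\cS$.
\end{proof}

Put $\deg=\deg_B\circ\pi$, and let $A_\rho=A(B,\rho)$ be the quotient of $F$ by the radical of the pairing $\deg(\eta\zeta)$. Since
\begin{equation}\label{eq:fiber}
\deg(b[h_K]^n)=n!\vol(K)\deg_B(b),\qquad b\in B,
\end{equation}
it is non-zero, so it is a Poincar\'e algebra of top degree $N$. By construction, $A(B,\rho)_{(x)}=A(B_{(x)},\rho)$ for $0\neq x\in B^1$. Define
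\[
c_\rho:F^k\to X^k:=\Gamma(E^k)\oplus B^{k-n},\qquad c_\rho(\eta)=(\eta|,\pi(\eta)).
\]

\begin{lemma}\label{lem:coordinates}
The kernel of $c_\rho$ is the degree $k$ part of the radical.
\end{lemma}
\begin{proof}
The algebra $F$ is spanned by $B$ and the elements $[f]\theta$ with $\theta\in F$, and
\begin{equation}\label{eq:pairing}
\deg(b\eta)=\deg_B(b\,\pi(\eta)),\qquad \deg([f]\theta\eta)=\int_{S^{n-1}}f\deg_u(\theta|_u\,\eta|_u)\,du .
\end{equation}
The claim follows from duality in $B$ and in the fibers $E_u$.
\end{proof}

We therefore identify $A^k_\rho$ with the subspace $c_\rho(F^k)$ of $X^k$. Note that $X^k$ does not depend on $\rho$.

Lemma~\ref{lem:coordinates} shows that $[\langle x,\cdot\rangle]=\rho(x)$ in $A_\rho$. Suppose that $B=\cB(w)$ and $\rho(x)=\partial_xw$. Then $A_\rho$ is generated by the classes $[h_L]$ with $L\in\Ks$, and $\deg(e^{[h_K]})=\mu_w(K)$. Hence $[h_L]\mapsto\partial_L\mu_w$ defines an isomorphism $A_\rho\cong\cA(w)$, and
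\begin{equation}\label{eq:mixed}
\deg([h_{K_1}]\cdots[h_{K_N}])=N!\,V_w(K_1,\dots,K_N).
\end{equation}
We write $\cV=A(\R,0)\cong\cA(1)$. Then $\cV^k\subset\Gamma(M^k)$ for $k<n$, the space $\cV^0$ consists of the constants, and $\pi_0$ identifies $\cV^n$ with $\R$. For general $B$ we have $A_0=B\otimes\cV$.

\subsection{A finite presentation with estimates}
We begin with the translation invariant case.

\begin{proposition}\label{prop:green}
For $1\le k\le n-1$ there are $\theta_1,\dots,\theta_m\in\Sym^{k-1}(\cS)$ and pseudodifferential operators $G_i:\Gamma(M^k)\to\cS$ of order $-2$ such that $v=\sum_i[G_iv]\theta_i$ in $\cV$ for all $v\in\cV^k$.
\end{proposition}
\begin{proof}
Choose the $\theta_i$ so that their restrictions span every fiber of $M^{k-1}$, and consider the differential operator
\[
T:\cS^m\to\Gamma(M^k),\qquad T(f_1,\dots,f_m)=\sum_iD^2f_i\cdot\theta_i| .
\]
Its image is $\cV^k$. Indeed, given $f\in\cS$ and $\theta\in\Sym^{k-1}(\cS)$, we can write the section $u\mapsto f(u)\theta|_u$ as $\sum_if_i(u)\theta_i|_u$ with smooth $f_i$. Then $[f]\theta=\sum_i[f_i]\theta_i$ in $\cV$ by \eqref{eq:pairing}.

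Regard sections of $M^k$ as $k$-forms on the sphere with values in $\Lambda^kT^*S^{n-1}$, and let $\delta$ be the covariant exterior derivative on $\Gamma(M^k)$. The tensors $D^2f$ satisfy the Codazzi equation, so $\delta T=0$ by the Leibniz rule. At $\xi\ne0$, the principal symbol of $T$ has image $\xi^2M^{k-1}$. By Lemma~\ref{lem:M}(2), this is the kernel of the symbol of $\delta$. Therefore
\[
\Delta=TT^*+(\delta^*\delta)^2
\]
is a self-adjoint elliptic operator of order $4$ on $\Gamma(M^k)$. Let $G$ be its Green operator.

Every $v\in\cV^k$ is orthogonal to $\ker\Delta\subset\ker T^*$, so $v=TT^*Gv+(\delta^*\delta)^2Gv$. The last term lies in the image of $\delta^*$. It also lies in $\ker\delta$, because the other two terms do. Hence it vanishes, and we take the $G_i$ to be the components of $T^*G$.
\end{proof}

Put $X^k_s=H^s(E^k)\oplus B^{k-n}$. The space $X^k$ is the direct sum of the spaces $B^j\otimes\Gamma(M^{k-j})$, to which we assign the weight $j$, and of $B^{k-n}$, to which we assign the weight $k-n$. Let $\tau$ be the multiple of $[1]^n$ with $\pi_0(\tau)=1$. Define a linear map $\Lambda:X^k\to F^k$, independent of $\rho$, as follows:
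\begin{itemize}
\item on $B^j\otimes\Gamma(M^{k-j})$ with $1\le k-j\le n-1$, put $\Lambda(b\otimes v)=b\sum_i[G_iv]\theta_i$;
\item on $B^k\otimes\Gamma(M^0)$, let $\Lambda$ be the mean value over the sphere;
\item on $B^{k-n}$, put $\Lambda b=b\tau$.
\end{itemize}
Then $\Lambda$ maps the part of weight $j$ into $B^j\otimes\Sym^{k-j}(\cS)$, and $c_0\Lambda v=v$ for $v\in A^k_0$.

The proof of the next result removes the leading terms of a polynomial valuation one at a time. This technique is due to Alesker \cite{Al04}; it is used in \cite{Kn26} to obtain finitely many generators for smooth polynomial local functionals on convex functions.

\begin{theorem}\label{thm:presentation}
The operator $U_\rho=1+(c_\rho-c_0)\Lambda$ is an automorphism of $X_s^k$ for every $s\in\R$. It maps $A^k_0$ onto $A_\rho^k$, and it agrees with $c_\rho\Lambda$ on $A_0^k$.
\end{theorem}
\begin{proof}
For fixed $\theta$, the map $f\mapsto c_\rho([f]\theta)$ is bounded from $H^{s+2}$ to $X^k_s$. Hence $U_\rho$ is bounded on $X^k_s$. If $\theta\in\Sym^p(\cS)$ with $p\le n$, then $\pi_\rho(\theta)=\pi_0(\theta)$, and the restrictions of $\theta$ for $\rho$ and for $0$ differ by terms of positive degree in $B$. Thus $U_\rho-1$ strictly increases weights. It is therefore nilpotent, and $U_\rho$ is invertible. On $A_0^k$ we have $U_\rho=c_\rho\Lambda$, so $U_\rho A^k_0\subset A^k_\rho$.

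To prove equality, associate to $\eta\in F^k$ the $B$-valued functional
\[
\Phi_\eta(K)=\pi_\rho(\eta\, e^{[h_K]}).
\]
The element $\eta$ is a linear combination of elements $b[h_L]^p$ with $L\in\Ks$. By \eqref{eq:pi} and polynomial interpolation, $\Phi_\eta$ is a linear combination of valuations $K\mapsto b\int_{K+sL}e^{\rho(x)}dx$ with $s>0$. In particular, it extends to all convex bodies and satisfies $\Phi_\eta(K+x)=e^{\rho(x)}\Phi_\eta(K)$.

Suppose that $\Phi_\eta$ takes values in $\bigoplus_{i\ge j}B^i$. Then its $B^j$-component is translation invariant and homogeneous of degree $n+j-k$. By Theorem~\ref{thm:known}(1) and (2), this component equals $\pi_0(\Lambda v\cdot e^{[h_K]})$ for some $v\in B^j\otimes\cV^{k-j}$, where $v=0$ unless $0\le k-j\le n$. The valuation $\Phi_{\Lambda v}$ takes values in $\bigoplus_{i\ge j}B^i$ and has the same $B^j$-component. Hence $\Phi_{\eta-\Lambda v}$ takes values in $\bigoplus_{i>j}B^i$.

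After $d+1$ steps we obtain $v\in A^k_0$ with $\Phi_{\eta-\Lambda v}=0$. Since the powers $[h_K]^p$ span $F$ over $B$, the element $\eta-\Lambda v$ lies in the radical. Thus $c_\rho(\eta)=U_\rho v$.
\end{proof}

Expanding $\Lambda U_\rho^{-1}$ in a basis of $B$, we obtain finitely many $\theta_i\in F^{k-1}$ and operators
\[
\beta:X^k_s\to B^k,\qquad G_i:X^k_s\to H^{s+2}(S^{n-1}),
\]
bounded for every $s$, such that
\begin{equation}\label{eq:presentation}
\eta=c_\rho\Big(\beta\eta+\sum_i[G_i\eta]\theta_i\Big)\qquad\text{for all }\eta\in A^k_\rho .
\end{equation}
From now on, $G_i$ and $\theta_i$ refer to this formula.

\subsection{Hilbert space completions}
Let $\|\cdot\|$ be a Hilbert norm on $X^k_{-1}$, and let $\bar A^k_\rho$ be the closure of $A^k_\rho$ in this space. Both sides of \eqref{eq:presentation} are continuous on $X^k_{-1}$, so the identity extends to $\bar A^k_\rho$. If $\eta\in\bar A^k_\rho$ is smooth, then so are the functions $G_i\eta$. Therefore
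\begin{equation}\label{eq:smooth}
\bar A^k_\rho\cap X^k=A^k_\rho .
\end{equation}

\begin{lemma}\label{lem:duality}
Multiplication by a fixed element of $A_\rho$ is bounded for $\|\cdot\|$. There is $c>0$ such that
\[
c\,\|\zeta\|\le\sup\{|\deg(\eta\zeta)|:\eta\in A^k_\rho,\ \|\eta\|\le1\}\le c^{-1}\|\zeta\|\qquad\text{for all }\zeta\in A^{N-k}_\rho .
\]
In particular, the multiplication operators, the pairing, and these estimates extend to the completions.
\end{lemma}
\begin{proof}
By \eqref{eq:local}, multiplication by $x+[h]$ with $x\in B^1$ is the restriction of the bounded operator
\begin{equation}\label{eq:mult}
X^k_{-1}\to X^{k+1}_{-1},\qquad(\psi,b)\mapsto\Big((x+[h]|)\,\psi,\ xb+\int_{S^{n-1}}h\tr\psi\,du\Big).
\end{equation}
This proves the first claim. The upper estimate follows from \eqref{eq:presentation}, \eqref{eq:pairing}, and the duality between $H^1$ and $H^{-1}$.

For the lower estimate, $\pi(\zeta)$ is controlled by the numbers $\deg(b\zeta)$ with $b$ in a basis of $B^k$. Choose finitely many $\vartheta_i\in F^{k-1}$ that span all fibers of $E^{k-1}$. The bundle map $\psi\mapsto(\deg_u(\vartheta_i|_u\psi))_i$ is injective on $E^{N-k}$. By \eqref{eq:pairing}, the $H^{-1}$-norm of the section $\zeta|$ is thus bounded by a multiple of
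\[
\sum_i\sup\{|\deg([f]\vartheta_i\zeta)|:f\in\cS,\ \|f\|_{H^1}\le1\}.
\]
The elements $[f]\vartheta_i$ occurring here form a bounded subset of $A^k_\rho$.
\end{proof}

For $t\in\R$ we identify $\bar A^k_{t\rho}$ with the fixed Hilbert space $\bar A_0^k$ by means of $U_{t\rho}$.

\begin{lemma}\label{lem:continuity}
Let $\ell\in F^1$ and $\Omega\in F^{N-2k}$ range over finite dimensional subspaces. Under this identification, the multiplication operator $\ell:\bar A^{k-1}_{t\rho}\to\bar A^k_{t\rho}$ and the form $\deg(\eta\zeta\Omega)$ on $\bar A^k_{t\rho}$ are norm continuous in $(t,\ell,\Omega)$.
\end{lemma}
\begin{proof}
By linearity we may fix $\ell$ and $\Omega$. Both $U_{t\rho}$ and the operator \eqref{eq:mult} are polynomial in $t$, which proves the first claim. On $A^k_0$, the form is $(v,v')\mapsto\deg_B\pi_{t\rho}(\Lambda v\cdot\Lambda v'\cdot\Omega)$. This is a polynomial in $t$ of degree at most $d$. It is a bounded form for every $t$ by Lemma~\ref{lem:duality}, so its coefficients are bounded forms.
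\end{proof}

\section{The hard Lefschetz theorem and the Hodge--Riemann relations}\label{sec:HR}

Given a cone $\cC$ in $B$, define a cone in $A_\rho$ by
\[
\cC_\rho=\{x+[h_L]:\ x\in B^1,\ L\in\Ks,\ x+\rho(L)\subset\cC\}.
\]
Since $[\langle y,\cdot\rangle]=\rho(y)$, each class in $\cC_\rho$ has a representative with $0\in\operatorname{int}L$. For such a representative, $x\in\cC$ and $h_L>0$. Moreover, $\nabla h_L(u)\in L$, so the restrictions of the classes in $\cC_\rho$ to $E_u$ lie in the cone of Proposition~\ref{prop:local}. This section is devoted to the following result and its converse.

\begin{theorem}\label{thm:general}
Suppose that $(B,\cC)$ satisfies $\HR_r$. Then the following hold for every $\rho$.
\begin{enumerate}
\item Let $k\le\min(r,N/2)$ and $\Omega=\ell_1\cdots\ell_{N-2k}$ with $\ell_i\in\cC_\rho$. Then $\Omega:A^k_\rho\to A_\rho^{N-k}$ is bijective, and the form $Q_\Omega(\eta,\zeta)=(-1)^k\deg(\eta\zeta\Omega)$ on $\bar A^k_\rho$ is invertible.
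\item $(A_\rho,\cC_\rho)$ satisfies $\HR_r$.
\end{enumerate}
\end{theorem}

\subsection{An elliptic estimate}

\begin{proposition}\label{prop:elliptic}
In the situation of Theorem~\ref{thm:general}(1), suppose that $\Omega$ is injective on $A^k_\rho$. Then both conclusions of (1) hold.
\end{proposition}
\begin{proof}
The case $k=0$ is clear, as $A^0_\rho$ and $A^N_\rho$ are one-dimensional. Let $k\ge1$.

For a unit vector $\xi\in u^\perp$, the algebra $(E_u)_{(\xi^2)}$ has top degree $N-2$ and satisfies $\HR_r$ by Proposition~\ref{prop:local}. Since $N-2k=(N-2)-2(k-1)$, multiplication by $\Omega|_u$ is injective on its component of degree $k-1$. Equivalently, $\Omega|_u$ is injective on $\xi^2E_u^{k-1}$. These spaces have constant dimension, so they form a smooth vector bundle over the unit cosphere bundle. We can therefore choose a pseudodifferential operator $S$ of order $0$ from $E^{N-k}$ to $E^k$ whose principal symbol at $(u,\xi)$ is a left inverse of $\Omega|_u$ on $\xi^2E_u^{k-1}$.

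Let $T(f_1,f_2,\dots)=\sum_i([f_i]\theta_i)|$, with $\theta_i$ as in \eqref{eq:presentation}. This is a differential operator of order $2$ whose principal symbol takes values in $\xi^2E^{k-1}_u$. Hence $(1-S\,\Omega|)\,T$ has order at most $1$. Applying $1-S\,\Omega|$ to the first component of \eqref{eq:presentation}, we obtain
\begin{equation}\label{eq:parametrix}
\eta|=S\big((\Omega\eta)|\big)+R\eta\qquad\text{for all }\eta\in\bar A^k_\rho,
\end{equation}
where $R:X^k_s\to H^{s+1}(E^k)$ is bounded for every $s$.

If $\eta\in\bar A^k_\rho$ and $\Omega\eta$ is smooth, then iterating \eqref{eq:parametrix} shows that $\eta$ is smooth, so $\eta\in A^k_\rho$ by \eqref{eq:smooth}. In particular, $\Omega$ is injective on $\bar A^k_\rho$. Both $R:X^k_{-1}\to H^{-1}(E^k)$ and the projection to $B^{k-n}$ are compact. Thus \eqref{eq:parametrix} shows that $\Omega:\bar A^k_\rho\to\bar A^{N-k}_\rho$ has closed range, so it is bounded below. By Lemma~\ref{lem:duality}, the self-adjoint operator $Q_\Omega$ satisfies $\|Q_\Omega\eta\|\ge c\|\eta\|$ for some $c>0$. It is therefore invertible.

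Finally, let $\zeta\in A^{N-k}_\rho$. The functional $(-1)^k\deg(\zeta\,\cdot\,)$ is bounded on $\bar A^k_\rho$, so it equals $Q_\Omega(\eta,\cdot)$ for some $\eta\in\bar A^k_\rho$. Then $\Omega\eta=\zeta$ by Lemma~\ref{lem:duality}, and $\eta\in A^k_\rho$ by the previous paragraph.
\end{proof}

\subsection{Deformation to the tensor product}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use induction on $d$, for all $B$ and $\rho$ simultaneously. The argument includes the initial case $d=0$.

For (1), it suffices by Proposition~\ref{prop:elliptic} to prove injectivity, and we may assume $2k<N$. Let $\eta\in A^k_\rho$ satisfy $\Omega\eta=0$, and put
\[
\Omega'=\ell_2\cdots\ell_{N-2k},\qquad q(a)=(-1)^k\deg(a\eta^2\Omega'),\qquad p(u)=(-1)^k\deg_u\big((\eta^2\Omega')|_u\big).
\]
Each $\eta|_u$ is primitive in $E_u$. By Proposition~\ref{prop:local}, $p(u)\ge0$, with equality only if $\eta|_u=0$. If $d>0$ and $y\in\cC$, then $\eta$ is primitive in $(A_\rho)_{(y)}=A(B_{(y)},\rho)$. By the induction hypothesis, $q(y)\ge0$, with equality only if $y\eta=0$. If $d=0$, this last statement is trivial, since $B^1=0$.

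Write $\ell_1=x+[h]$ with $x\in\cC$ and $h>0$. By \eqref{eq:pairing},
\[
0=q(\ell_1)=q(x)+\int_{S^{n-1}}h(u)p(u)\,du .
\]
Hence $p=0$ and $q(x)=0$. The first equation gives $\eta|=0$, so $[f]\eta=0$ for all $f\in\cS$ by \eqref{eq:pairing}. Since $q\ge0$ on the open cone $\cC$, the second gives $q=0$ on $B^1$, so $B^1\eta=0$. Thus $A^1_\rho\eta=0$, and $\eta=0$ by duality. This proves (1) for $B$ and every $\rho$.

For (2), fix $k\le\min(r,N/2)$ and $\ell_0,\dots,\ell_{N-2k}\in\cC_\rho$. Choose representatives $x_i+[h_{L_i}]\in F^1$ with $0\in\operatorname{int}L_i$. For $0\le t\le1$ we have $tL_i\subset L_i$, so the same elements represent classes in $\cC_{t\rho}$. We deform the data in two steps. First let $t$ decrease from $1$ to $0$. Then, in $A_0=B\otimes\cV$, move all $\ell_i$ linearly to a single class $\ell=x+[1]$ with $x\in\cC$.

Along this path, let $J$ be multiplication by $\ell_0$ from degree $k-1$ to degree $k$, where the source is zero if $k=0$, and let $Q=Q_\Omega$. These are norm continuous by Lemma~\ref{lem:continuity}. By (1) in degrees $k$ and $k-1$, both $Q$ and $J^*QJ=-Q_{\ell_0^2\Omega}$ are invertible. By Lemma~\ref{lem:duality}, the space $P$ in Lemma~\ref{lem:deform} is the kernel of $\ell_0\Omega$ in the completion.

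The projection $\Pi$ preserves smooth elements. Indeed, for smooth $\eta$, part (1) provides a smooth $\zeta$ with $\zeta\ell_0^2\Omega=\eta\ell_0\Omega$, and then $\Pi\eta=\eta-\ell_0\zeta$. Consequently, the smooth primitive elements are dense in $P$. At the end of the path, $Q$ is non-negative on these elements by Lemma~\ref{lem:tensor} and Theorem~\ref{thm:known}(3). Hence $Q\ge0$ on $P$ there. By Lemma~\ref{lem:deform}, $Q$ is positive definite on $P$ at the start of the path, which is \eqref{eq:HR}.
\end{proof}

\subsection{Proof of Theorem~\ref{main:HR}}

\begin{proof}[Proof of Theorem~\ref{main:HR}]
Let $B=\cB(w)$, $\rho(x)=\partial_xw$, and $\cC=\rho(C)$, so that $A_\rho\cong\cA(w)$. The implication (1)$\Rightarrow$(2) and the final assertion are special cases of Theorem~\ref{thm:general}.

Assume (2). We show by induction on $k\le\min(r,d/2)$ that $B$ satisfies $\HR_k$. By \eqref{eq:fiber} and \eqref{eq:mixed},
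\begin{equation}\label{eq:points}
N!\,V_w(K[n],\{y_1\},\dots,\{y_d\})=n!\vol(K)\,\partial_{y_1}\cdots\partial_{y_d}w .
\end{equation}
Approximating points by balls, we see that the multilinear form $\partial_{y_1}\cdots\partial_{y_d}w$ is non-negative on $C^d$. If it vanished at a point of this open set, then varying one argument at a time would show that it vanishes identically. As $w\ne0$, it is positive. This is $\HR_0$.

Now let $k\ge1$ and suppose that $B$ satisfies $\HR_{k-1}$. Take $x_0,\dots,x_{d-2k}\in\cC$, put $\omega=x_1\cdots x_{d-2k}$, and let $b\in B^k$ satisfy $bx_0\omega=0$. By Corollary~\ref{cor:weak}, it suffices to show that $(-1)^k\deg_B(b^2\omega)\ge0$.

For small $t\ge0$, consider in $A_{t\rho}$ the classes
\[
\ell=x_0+[1],\qquad\Omega_t=\ell^n\prod_{i=1}^{d-2k}(x_i+t[1]).
\]
Let $J_t$ be multiplication by $\ell$ from degree $k-1$ to degree $k$, and let $Q_t=Q_{\Omega_t}$. By \eqref{eq:pi}, for $t>0$ the substitution $[f]\mapsto t[f]$ induces an isomorphism $A_{t\rho}\to A_\rho$ that multiplies $\deg$ by $t^n$. It takes $\ell$ and the other factors of $\Omega_t$ to the classes of small balls contained in $C$. By (2), $Q_t$ is non-negative on the smooth elements annihilated by $\ell\Omega_t$.

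For $t>0$, the form $J_t^*Q_tJ_t$ is invertible by Theorem~\ref{thm:general}, applied with $k-1$ in place of $r$. The same holds at $t=0$. To see this, let $B'$ be the quotient of $B$ by the annihilator of $\omega$. It has top degree $2k$ and satisfies $\HR_{k-1}$. It agrees with $B$ in degrees at most $k-1$, because $\omega$ is injective there by $\HR_{k-1}$. Hence $-J_0^*Q_0J_0$ is the form $Q_{\ell^{n+2}}$ in degree $k-1$ of $A(B',0)$, which is invertible by Theorem~\ref{thm:general}.

By Lemma~\ref{lem:continuity} and Lemma~\ref{lem:deform}(1), the projections $\Pi_t$ are continuous up to $t=0$. For $t>0$ they preserve smooth elements, as in the previous proof, so $Q_t(\Pi_tb,\Pi_tb)\ge0$. In $A_0=B\otimes\cV$ we have $b\omega\ell^{n+1}=b\omega[1]^{n+1}=0$, and thus $\Pi_0b=b$. Letting $t\to0$ gives
\[
0\le Q_0(b,b)=(-1)^k\deg(b^2\omega[1]^n).
\]
By \eqref{eq:fiber}, the right hand side is a positive multiple of $(-1)^k\deg_B(b^2\omega)$.
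\end{proof}

\section{Inequalities for mixed integrals}\label{sec:ineq}

We keep the notation $B=\cB(w)$, $\rho(x)=\partial_xw$, and $\cC=\rho(C)$.

\begin{proof}[Proof of Theorem~\ref{main:AF}]
Assume (2). By \eqref{eq:points} and the argument following it, $\partial_{x_1}\cdots\partial_{x_d}w>0$ on $C^d$. Inequality \eqref{eq:Lor} is \eqref{eq:AF} for $d$ points and $n$ copies of a ball in $C$. Thus $w$ is Lorentzian on $C$.

Assume (1). Then $B$ satisfies $\HR_0$, which is the same as $\HR_1$ if $d\le1$. Let $d\ge2$, let $\omega$ be a product of $d-2$ classes in $\cC$, and let $x\in\cC$ and $a\in B^1$ satisfy $ax\omega=0$. Applying \eqref{eq:Lor} to $x+\varepsilon a$ and $x$ for small $\varepsilon>0$ gives $\deg_B(a^2\omega)\le0$. By Corollary~\ref{cor:weak}, $B$ satisfies $\HR_1$. By Theorem~\ref{main:HR}, so does $\cA(w)$.

Let $K_1,\dots,K_N\in\Ks$ be contained in $C$, and put $\ell_i=[h_{K_i}]$ and $\Omega=\ell_3\cdots\ell_N$. All mixed integrals of these bodies are positive by $\HR_0$. With $\lambda=\deg(\ell_1\ell_2\Omega)/\deg(\ell_2^2\Omega)>0$, the class $\eta=\ell_1-\lambda\ell_2$ satisfies $\eta\ell_2\Omega=0$. Hence
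\[
\deg(\ell_1^2\Omega)-\frac{\deg(\ell_1\ell_2\Omega)^2}{\deg(\ell_2^2\Omega)}=\deg(\eta^2\Omega)\le0,
\]
with equality if and only if $\eta=0$. This is \eqref{eq:AF} for smooth bodies. Every convex body in $C$ is a limit of such bodies, and $V_w$ is continuous as the polarization of $\mu_w$. This proves (2).

By Lemma~\ref{lem:coordinates}, $\eta=0$ means that $f=h_{K_1}-\lambda h_{K_2}$ satisfies $D^2f=0$ and $\rho(\nabla f)=0$. Thus $f=\langle x,\cdot\rangle$ with $\partial_xw=0$, that is, $K_1=\lambda K_2+x$. Conversely, any relation of this form makes $\ell_1$ and $\ell_2$ proportional, which gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:BM}]
By approximation, we may assume in (1) as well that all bodies belong to $\Ks$. Let $K_s=(1-s)K+sK'$ and $g(s)=V_w(K_s[m],\mathbf L)$. For $0<s<1$, inequality \eqref{eq:AF} for the bodies $K',K_s,K_s[m-2],\mathbf L$ reads
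\[
m\,g(s)g''(s)\le(m-1)\,g'(s)^2 .
\]
Thus $g^{1/m}$ is concave.

For (2), put $a_j=V_w(K[m-j],K'[j],\mathbf L)>0$. By \eqref{eq:AF}, the ratios $a_{j+1}/a_j$ are non-increasing. Evaluating the hypothesis at $K$ and at $K'$ gives $a_0=a_{m-1}$ and $a_1=a_m$. Hence all ratios coincide, and in particular $a_1^2=a_0a_2$. By Theorem~\ref{main:AF}, $K'=\lambda K+x$ with $\lambda>0$ and $\partial_xw=0$. Then $a_{m-1}=\lambda^{m-1}a_0$, so $\lambda=1$.
\end{proof}

\end{document}
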